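\documentclass[oneside,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Kummer embedding for tropical abelian varieties of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $X$ be a principally polarized tropical abelian variety of dimension $g$. We prove that the $2^g$ tropical theta functions of second order
embed the Kummer variety $X/\{\pm1\}$ faithfully in tropical projective space if and only if $X$ is not a product. This was known for $g\leq 2$.
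For an arbitrary polarization we prove the tropical form of Ohbuchi's theorem: twice the polarization embeds $X$ faithfully if and only if there is
no principally polarized factor.
\end{abstract}

\maketitle

\section{Introduction}

A {\it tropical abelian variety} is a flat torus with an integral structure. Such tori arise as skeleta of degenerating abelian varieties.
Their theta functions, studied by G.~Mikhalkin and I.~Zharkov~\cite{MZ}, are governed by the Voronoi parallelohedra of lattices.

\subsection{Notation and general properties}\hspace*{\fill}

Let $V$ be a real vector space of dimension $g\geq1$, let $\Lambda\subset V$ be a lattice of rank $g$, and let $Q$ be a positive definite
symmetric bilinear form on $V$. We write $Q(x)$ for $Q(x,x)$ and $Qx$ for the functional $Q(x,\cdot)\in V^*$. When only one form is involved,
we also write $\ip xy=Q(x,y)$ and $|x|^2=Q(x)$. Put
$$D_Q(x)=\min_{\lambda\in\Lambda}Q(x-\lambda),\qquad P_Q=\{x\in V: Q(x)=D_Q(x)\}.$$
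The index $Q$ is omitted when the form is clear. The polytope $P$ is the Voronoi parallelohedron of $\Lambda$. Its translates by $\Lambda$
are called {\it tiles}, and the union of their boundaries is denoted by $\Theta$.

\begin{defn}
A vector $v\in\Lambda$ is a {\it facet vector} if $F_v=P\cap(P+v)$ is a facet of $P$.
\end{defn}

The following properties are classical, see~\cite{Vor,CS}.

\begin{enumerate}
\item[1.] $P=-P$, and the tiles form a face-to-face tiling of $V$.
\item[2.] A nonzero $v\in\Lambda$ is a facet vector iff $\pm v$ are the only shortest vectors of the class $v+2\Lambda$.
\item[3.] $F_v$ is orthogonal to $v$ and symmetric about $v/2$. The facets of the tiling parallel to $F_v$ are exactly the translates
$F_v+\lambda$, $\lambda\in\Lambda$.
\item[4.] If $\Lambda$ is an orthogonal sum of sublattices, then $P$ is the direct sum of their Voronoi parallelohedra and $D$ is the sum of
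their functions $D$. The facet vectors of $\Lambda$ are those of the summands.
\end{enumerate}

\begin{defn}
Fix a lattice $M\subset V^*$ of rank $g$, the lattice of {\it integer slopes}. The form $Q$ is a {\it polarization} of the torus $X=V/\Lambda$ if
$Q\Lambda\subseteq M$, that is, if the lattice $L_Q=Q^{-1}M$ contains $\Lambda$. The pair $(X,Q)$ is then a {\it polarized tropical abelian variety}.
The polarization is {\it principal} if $L_Q=\Lambda$.
\end{defn}

The {\it theta functions} of a polarization $Q$ are
\begin{equation}\label{eq:theta}
\vartheta_\beta(x)=\min_{\mu\in\beta+\Lambda}\Bigl(Q(x,\mu)+\tfrac12Q(\mu)\Bigr)=\tfrac12\bigl(D_Q(x+\beta)-Q(x)\bigr),
\qquad \beta\in L_Q/\Lambda .
\end{equation}
This is the definition of~\cite[Section 2]{KY2} with zero linear term. A nonzero linear term only translates the argument and adds a constant.
The functions $\vartheta_\beta$ are piecewise affine with slopes in $M$. They define the {\it theta map}
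$$\varphi_Q:X\to\R^{L_Q/\Lambda}/\R(1,\ldots,1),\qquad x\mapsto(\vartheta_\beta(x))_\beta ,$$
whose target is the finite part of a tropical projective space. The theta functions of $2Q$ are said to be {\it of second order}.
By~(\ref{eq:theta}) they are the functions $D_Q(x+\beta/2)-Q(x)$ with $\beta\in L_Q/2\Lambda$.

\begin{defn}
The map $\varphi_Q$ is {\it unimodular} if, on every $g$-dimensional polytope on which all $\vartheta_\beta$ are affine, the differences of their slopes
generate $M$. It is a {\it faithful embedding} if it is unimodular and injective. If a finite group $G$ acts on $X$, then $\varphi_Q$
{\it faithfully embeds} $X/G$ if it is unimodular and its fibers are the orbits of $G$.
\end{defn}

Since $X$ is compact, a faithful embedding is a homeomorphism onto its image that preserves the integral structure.

\subsection{Embeddings by theta functions}\hspace*{\fill}

Let $\mathcal L$ be an ample line bundle on a complex abelian variety $A$. Three classical theorems describe its powers~\cite[Chapter 4]{BiL}.
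By the theorem of Lefschetz, $\mathcal L^{m}$ is very ample for $m\geq3$. By the theorem of A.~Ohbuchi~\cite{Ohb}, $\mathcal L^2$ is very ample unless
$(A,\mathcal L)$ has a principally polarized direct factor. Finally, if $\mathcal L$ is symmetric and defines an irreducible principal polarization,
then $\mathcal L^2$ embeds the Kummer variety $A/\{\pm1\}$. Products of different ample bundles were studied by Th.~Bauer and T.~Szemberg~\cite{BS}.

S.~Kawaguchi and K.~Yamaki~\cite{KY1} proved the tropical Lefschetz theorem: $\varphi_{mQ}$ is a faithful embedding for $m\geq3$.
In~\cite{KY2} they introduced tropical Kummer varieties and their nonarchimedean counterparts in all dimensions, and they proved the embedding
theorem for surfaces.

\begin{thm}[S.~Kawaguchi, K.~Yamaki, {\cite[Theorem 1.1]{KY2}}]
Let $g=2$ and let $Q$ be principal. If $(X,Q)$ is not a product of tropical elliptic curves, then $\varphi_{2Q}$ faithfully embeds $X/\{\pm1\}$.
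\end{thm}

In this case the image is the surface of an explicit parallelepiped~\cite[Theorem 1.2]{KY2}. To our knowledge, the following problem has remained
open for principal polarizations when $g\geq3$, and no counterpart of Ohbuchi's theorem has been available.

\begin{prob}\label{prob}
Determine when $\varphi_{2Q}$ faithfully embeds $X$, and when it faithfully embeds $X/\{\pm1\}$.
\end{prob}

The classical proofs use the theorem of the square to show that two points with the same image satisfy
$\Theta_x+\Theta_{-x}=\Theta_{x'}+\Theta_{-x'}$, where $\Theta_x$ is a translate of the theta divisor. One then compares irreducible components.
The first step carries over to the tropical setting, and we use it. The second does not. Tropical hypersurfaces have no unique factorization,
and different translates of $\Theta$ can share $(g-1)$-dimensional pieces even when $X$ is not a product.

\subsection{Reducibility of lattices}\hspace*{\fill}

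\begin{defn}
The lattice $\Lambda$ is {\it reducible} (for $Q$) if it is an orthogonal sum of two nonzero sublattices, and {\it irreducible} otherwise.
\end{defn}

By the theorem of Eichler and Kneser~\cite{Kne}, $\Lambda$ is an orthogonal sum of irreducible sublattices $\Lambda_1,\ldots,\Lambda_k$, and every
orthogonal summand of $\Lambda$ is a sum of some of them. We call the $\Lambda_i$ the {\it components} of $\Lambda$. The span of $\Lambda_i$ is denoted
by $V_i$, and the orthogonal projection of a vector $x$ to $V_i$ by $x_i$.

\begin{defn}
A nonzero subspace $W\subseteq V$ is a {\it principal factor} of a polarization $Q$ if the orthogonal projection of $L_Q$ to $W$ is contained in $\Lambda$.
A component $\Lambda_i$ is {\it principal} if $V_i$ is a principal factor.
\end{defn}

Equivalently, both $\Lambda$ and $L_Q$ split along $W\oplus W^\perp$, and they coincide in $W$. This says that $(X,Q)$ is a product in which the
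factor $W/(\Lambda\cap W)$ is principally polarized. Every principal factor is spanned by principal components.

Our substitute for unique factorization comes from the work of A.~Magazinov on Voronoi's Conjecture.

\begin{thm}[A.~Magazinov, {\cite[Theorems 1.9 and 1.10]{Mag}}]\label{thm:mag}
If the facet vectors of $\Lambda$ lie in the union of two linear hyperplanes, then each component of $\Lambda$ lies in one of these hyperplanes.
\end{thm}

Such a pair of hyperplanes is called a {\it cross} in~\cite{Mag}. Two ideas of that paper are the basis of ours. A cross can be detected at the centers of
facets~\cite[Lemma 9.2]{Mag}, and it survives a {\it dilatation}, which adds the square of a linear functional to $Q$~\cite[Lemma 7.2]{Mag}.

\subsection{Main results}\hspace*{\fill}

The first two theorems solve Problem~\ref{prob}.

\begin{thm}\label{thm:kummer}
Let $Q$ be a principal polarization in any dimension $g$. Then $\varphi_{2Q}$ faithfully embeds $X/\{\pm1\}$ if and only if $\Lambda$ is irreducible,
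that is, if and only if $(X,Q)$ is not a product.
\end{thm}

\begin{thm}\label{thm:ohbuchi}
Let $Q$ be any polarization. Let $G$ be the group generated by the maps $x\mapsto x-2x_i$, where $\Lambda_i$ runs over the principal components.
Then $\varphi_{2Q}$ faithfully embeds $X/G$. In particular, $\varphi_{2Q}$ is a faithful embedding of $X$ if and only if $Q$ has no principal factor.
\end{thm}

The method also applies to two different polarizations. Here we claim only a sufficient condition.

\begin{thm}\label{thm:sum}
Let $Q_1$ and $Q_2$ be polarizations of $X$ that have no common principal factor. Then $\varphi_{Q_1+Q_2}$ is a faithful embedding.
In particular, the sum of any three polarizations gives a faithful embedding.
\end{thm}

The last assertion contains the tropical Lefschetz theorem of~\cite{KY1}. Applications to abelian varieties over nonarchimedean fields are given in
Section~\ref{sec:lift}. All these results rest on the following property of the distance function of a lattice.

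\begin{thm}\label{thm:difference}
Let $s,t\in V$. The function
\begin{equation}\label{eq:mixed}
y\mapsto D(y+s+t)-D(y+s)-D(y+t)+D(y)
\end{equation}
is constant if and only if, for every component $\Lambda_i$, we have $s_i\in\Lambda_i$ or $t_i\in\Lambda_i$. The constant is then zero.
\end{thm}

To keep the proofs self-contained we do not quote Theorem~\ref{thm:mag}. Instead we use dilatation to give a short proof of the following integral
form of it.

\begin{thm}\label{thm:generate}
Let $\Lambda$ be irreducible and let $n\in V$ be nonzero. Then the facet vectors not orthogonal to $n$ generate $\Lambda$.
\end{thm}

\section{Theta functions of a sum of polarizations}\label{sec:sum}

In this section $Q_1$ and $Q_2$ are polarizations of $X$ and $Q=Q_1+Q_2$. We write $D_j$ for $D_{Q_j}$. The first lemma is the tropical form of
the addition formula for theta functions.

\begin{lem}\label{lem:add}
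Suppose that $\varphi_Q(x)=\varphi_Q(x')$. Then there is a constant $\kappa$ such that
\begin{equation}\label{eq:add}
D_1(x+p_1)+D_2(x+p_2)=D_1(x'+p_1)+D_2(x'+p_2)+\kappa
\end{equation}
for all $p_1,p_2\in V$ with $Q_1p_1+Q_2p_2\in M$.
\end{lem}

\begin{proof}
By~(\ref{eq:theta}), there is a constant $\kappa$ with $D_Q(x+\beta)=D_Q(x'+\beta)+\kappa$ for all $\beta\in L_Q$.

Take $u_j\in p_j+\Lambda$ for $j=1,2$. The vector $\beta=Q^{-1}(Q_1u_1+Q_2u_2)$ belongs to $L_Q$. Since $Q_1(u_1-\beta)$ and $Q_2(u_2-\beta)$ are
opposite as elements of $V^*$, for every $z\in V$ we have
$$Q_1(z+u_1)+Q_2(z+u_2)=Q(z+\beta)+c(u_1,u_2),$$
where $c(u_1,u_2)=Q_1(u_1-\beta,u_1-\beta)+Q_2(u_2-\beta,u_2-\beta)$.
If one vector $\lambda\in\Lambda$ is added to both $u_1$ and $u_2$, then $\beta$ increases by $\lambda$ and $c$ does not change. Minimizing first over
$\lambda$, we obtain
$$D_1(z+p_1)+D_2(z+p_2)=\min_{u_1,u_2}\bigl(D_Q(z+\beta)+c(u_1,u_2)\bigr).$$
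Now compare $z=x$ with $z=x'$.
\end{proof}

Next we deal with the integral structure. Unimodularity of theta maps is also treated in~\cite{KY1} by means of Voronoi cells, and we claim no novelty
for it when $Q_1$ and $Q_2$ are proportional. The new part of Theorems~\ref{thm:kummer} and~\ref{thm:ohbuchi} is the description of the fibers.

\begin{lem}\label{lem:unimodular}
The map $\varphi_Q$ is unimodular.
\end{lem}

\begin{proof}
Consider the symmetric polytope
$$K=QP_Q=\{\xi\in V^*:2\xi(\lambda)\leq Q(\lambda)\ \text{for all}\ \lambda\in\Lambda\},$$
and define $K_1$, $K_2$ in the same way for $Q_1$, $Q_2$. Then $K_1+K_2\subseteq K$. Also $K_j+M=V^*$, because $Q_j\Lambda\subseteq M$.

Fix a $g$-dimensional polytope on which all $\vartheta_\beta$ are affine. For an interior point $x$ of it put
$$\zeta=-Qx,\qquad Z_1=M+\partial K_1,\qquad Z_2=\zeta+M+\partial K_2.$$
Each $Z_j$ lies in a countable union of hyperplanes. So we can choose $x$ in such a way that no hyperplane of the first family belongs to the second.
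Then $Z_1\cap Z_2$ is a locally finite union of polytopes of dimension at most $g-2$, and its complement is connected.

Let $S=M\cap(\zeta+\inter K)$. If $Q\mu\in S$, then $x+\mu\in\inter P_Q$, so $Q\mu$ is the slope of $\vartheta_\mu$ at $x$. It is therefore enough
to show that the group $\Gamma$ generated by the differences of elements of $S$ equals $M$. Put
$$S_1(\xi)=M\cap(\xi+\inter K_1),\qquad S_2(\xi)=M\cap(\zeta-\xi+\inter K_2).$$
Outside $Z_j$ the set $S_j(\xi)$ is nonempty and locally constant in $\xi$. For $\xi\notin Z_1\cup Z_2$ we have $S_1(\xi)+S_2(\xi)\subseteq S$.
Hence, for a fixed $m_0\in S$, the sets $S_1(\xi)$ and $m_0-S_2(\xi)$ lie in one and the same coset $c(\xi)\in M/\Gamma$.

Near a point outside $Z_1\cap Z_2$, at least one of $S_1$, $S_2$ is constant. Thus $c$ extends to a locally constant function on the complement of
$Z_1\cap Z_2$, and so $c$ is constant. On the other hand, $c(\xi+m)=c(\xi)+m$ for every $m\in M$. Consequently $\Gamma=M$.
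\end{proof}

\section{Facets covered by translates of the tiling}\label{sec:facets}

In Sections~\ref{sec:facets}--\ref{sec:induction} we work with a lattice $\Lambda$ and one form $Q$. The lattice $M$ plays no role there.
The next lemma is \cite[Lemma 9.2]{Mag}, with a different proof.

\begin{lem}\label{lem:center}
Let $t\in P$ and let $v$ be a facet vector. If $v/2+t\in F_v+\Lambda$, then $\ip tv=0$.
\end{lem}

\begin{proof}
Write $v/2+t=y+\lambda$ with $y\in F_v$ and $\lambda\in\Lambda$, and put $t_0=y-v/2=t-\lambda$. Then $t_0$ is orthogonal to $v$.
Both points $t_0+v/2=y$ and $t_0-v/2=y-v$ lie in $P$, so $t_0\in P$. Hence $|t_0|^2=D(t)=|t|^2$, and for either sign
$$|t|^2+\tfrac14|v|^2=|t_0\pm v/2|^2=D(t\pm v/2)\leq|t|^2\pm\ip tv+\tfrac14|v|^2 .$$
This forces $\ip tv=0$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $t_1,\ldots,t_r\in P$ and let $v$ be a facet vector. Suppose that for every $y\in F_v$ at least one of the points $y+t_j$ lies in $\Theta$.
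Then $v$ is orthogonal to some $t_j$.
\end{lem}

\begin{proof}
The set $\Theta$ is the union of the closed set $F_v+\Lambda$ and of facets not parallel to $F_v$. Only finitely many facets of the second kind meet
$F_v+t_j$, and each meets it in dimension at most $g-2$. Therefore the closed set
$$\{y\in F_v: y+t_j\in F_v+\Lambda\ \text{for some}\ j\}$$
is dense in $F_v$. In particular it contains $v/2$, and Lemma~\ref{lem:center} applies.
\end{proof}

We use Lemma~\ref{lem:cover} twice. The first application produces a cross.

\begin{lem}\label{lem:cross}
Let $s,t\in P$, and suppose that the function~{\rm(\ref{eq:mixed})} is constant. Then every facet vector is orthogonal to $s$ or to $t$.
\end{lem}

\begin{proof}
Fix a facet vector $v$. For $\varepsilon>0$ put
$$\Delta(z)=D(z+\varepsilon v)+D(z-\varepsilon v)-2D(z).$$
Estimating the first two terms by means of a lattice point nearest to $z$ gives $\Delta(z)\leq2\varepsilon^2|v|^2$. If $z\notin\Theta$, then equality
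holds for all small $\varepsilon$.

Let $y\in F_v$, so that $D(y)=|y|^2=|y-v|^2$ and $\ip yv=|v|^2/2$. From $D(y-\varepsilon v)\leq|y-\varepsilon v|^2$ and
$D(y+\varepsilon v)\leq|y-v+\varepsilon v|^2$ we get
$$\Delta(y)\leq-2\varepsilon|v|^2+2\varepsilon^2|v|^2 .$$
By assumption,
$$\Delta(y+s)+\Delta(y+t)=\Delta(y+s+t)+\Delta(y)<4\varepsilon^2|v|^2$$
for every $\varepsilon>0$. Hence $y+s\in\Theta$ or $y+t\in\Theta$. It remains to apply Lemma~\ref{lem:cover}.
\end{proof}

For the second application, define
$$O(t)=\{\lambda\in\Lambda: t-\lambda\in\inter 2P\}.$$
Thus $\lambda\in O(t)$ iff the interiors of $P+t$ and $P+\lambda$ intersect. Note that $0\in O(t)$ for $t\in P$.

\begin{lem}\label{lem:overlap}
Let $t\in P$. Then the group generated by $O(t)$ contains every facet vector not orthogonal to $t$.
\end{lem}

\begin{proof}
Denote this group by $\Gamma$. The polytope $P+t$ is covered by the tiles whose interiors it meets, so $P+t\subseteq P+\Gamma$.
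Let $v\notin\Gamma$ be a facet vector. For every $y\in F_v$,
$$y+t\in(P+t)\cap(P+t+v)\subseteq(P+\Gamma)\cap(P+v+\Gamma).$$
Hence $y+t$ belongs to two different tiles, and so $y+t\in\Theta$. By Lemma~\ref{lem:cover}, $\ip tv=0$.
\end{proof}

\section{Plan of the remaining argument}

Lemma~\ref{lem:add} turns two points with the same image into a constant function of the form~(\ref{eq:mixed}), and Lemma~\ref{lem:cross} turns such
a function into a cross. It remains to exclude crosses in irreducible lattices, which is the purpose of Theorem~\ref{thm:generate}.

We prove that theorem by induction on the rank. Section~\ref{sec:dilatation} shows that a dilatation along $n$ cannot enlarge the group generated by
the facet vectors not orthogonal to $n$. For a suitable $n$, a strong dilatation separates the lattice into distant layers. In
Section~\ref{sec:induction} we apply Lemma~\ref{lem:overlap} to the shift between two adjacent layers, and this lowers the rank by one.
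The main theorems are deduced in Section~\ref{sec:main}.

\section{Dilatation of lattices}\label{sec:dilatation}

We start with a standard consequence of property 2.

\begin{lem}\label{lem:split}
Let $v\neq0$ be a shortest vector of $v+2\Lambda$. Then $v$ is a sum of pairwise orthogonal facet vectors.
\end{lem}

\begin{proof}
We use induction on $|v|$. If $v$ is not itself a facet vector, then there is $v'\in v+2\Lambda$ with $|v'|=|v|$ and $v'\neq\pm v$. The lattice vectors
$a=(v+v')/2$ and $b=(v-v')/2$ are nonzero and orthogonal, and $v=a+b$.

If some $a'\in a+2\Lambda$ were shorter than $a$, then one of the vectors $a'\pm b\in v+2\Lambda$ would be shorter than $v$. So $a$ is shortest in its class,
and similarly for $b$. By induction, $a=\sum a_i$ and $b=\sum b_j$, where each sum consists of pairwise orthogonal facet vectors.

For any choice of signs, put $\tilde a=\sum\pm a_i$ and $\tilde b=\sum\pm b_j$. Then $|\tilde a|^2+|\tilde b|^2=|v|^2$, while both vectors
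$\tilde a\pm\tilde b$ lie in $v+2\Lambda$ and hence have length at least $|v|$. Therefore $\ip{\tilde a}{\tilde b}=0$. Varying the signs, we get
$\ip{a_i}{b_j}=0$ for all $i$ and $j$.
\end{proof}

Fix a nonzero $n\in V$. We call $\ip nx$ the {\it level} of $x$. Following~\cite[Section 7]{Mag}, consider the {\it dilatations}
$$|x|_\tau^2=|x|^2+\tau\ip nx^2,\qquad\tau\geq0 .$$
Let $\Gamma_n(\tau)$ be the group generated by the vectors of nonzero level that are facet vectors of $\Lambda$ for the metric $|\cdot|_\tau$.
Put $\Gamma_n=\Gamma_n(0)$. The next lemma is the integral version of \cite[Lemma 7.2]{Mag}, which concerns linear spans.

\begin{lem}\label{lem:dilatation}
$\Gamma_n(\tau)\subseteq\Gamma_n$ for every $\tau\geq0$.
\end{lem}

\begin{proof}
Suppose that this fails for $\tau=\tau_1$. For $v\in\Lambda$ let $J_v$ be the set of those $\tau\in[0,\tau_1]$ for which $v$ is a facet vector in the
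metric $|\cdot|_\tau$. Only finitely many vectors are shortest in their class modulo $2\Lambda$ for some $\tau\in[0,\tau_1]$. By property 2, only finitely
many sets $J_v$ are nonempty, and each is defined by finitely many strict inequalities. Hence each $J_v$ is open in $[0,\tau_1]$.

Among the vectors $v\notin\Gamma_n$ of nonzero level with $J_v\neq\varnothing$, choose one with the least value of $\sigma=\inf J_v$. By continuity,
$v$ is shortest in its class for $|\cdot|_\sigma$. By Lemma~\ref{lem:split},
$$v=v_1+\ldots+v_r,$$
where the $v_i$ are pairwise orthogonal facet vectors for $|\cdot|_\sigma$.

Assume that some $v_i$ has level zero. Then $v'=v-2v_i$ has the same level as $v$, so $v'\neq-v$. Also $v'\neq v$ and $|v'|_\sigma=|v|_\sigma$.
Since the levels agree, $|v'|_\tau=|v|_\tau$ for all $\tau$. By property 2 this gives $J_v=\varnothing$, which is false.

Thus all $v_i$ have nonzero level. At least one $v_i$ lies outside $\Gamma_n$, and for this vector $0\notin J_{v_i}$ and $\sigma\in J_{v_i}$.
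Hence $\sigma>0$, and by openness $\inf J_{v_i}<\sigma$. This contradicts the choice of $v$.
\end{proof}

\section{Induction step for Theorem~\ref{thm:generate}}\label{sec:induction}

Suppose first that $g\geq2$ and that the levels of the lattice vectors are exactly the integers, that is, $\ip n\Lambda=\Z$. Let $\Lambda_0=\Lambda\cap n^\perp$,
and let $P_0\subset n^\perp$ be the Voronoi parallelohedron of $\Lambda_0$. Choose $a\in\Lambda$ of level $1$ and write
$$a=t+n/|n|^2,\qquad t\in n^\perp .$$
After subtracting a vector of $\Lambda_0$ from $a$, we may assume that $t\in P_0$.

\begin{lem}\label{lem:layers}
The group $\Gamma_n$ contains $a$ and all facet vectors of $\Lambda_0$ not orthogonal to $t$.
\end{lem}

\begin{proof}
Let $O(t)\subset\Lambda_0$ be defined with respect to $P_0$, and let $\lambda\in O(t)$. All vectors of the class $a-\lambda+2\Lambda$ have odd level.
Those of level $1$ are $a-\lambda+2\mu$ with $\mu\in\Lambda_0$, and
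$$|a-\lambda+2\mu|_\tau^2=|t-\lambda+2\mu|^2+|n|^{-2}+\tau .$$
Since $t-\lambda\in\inter2P_0$, this expression has its only minimum at $\mu=0$. The vectors of level $-1$ are the negatives of those of level $1$.
All other vectors of the class have squared length at least $9\tau$.

Hence $a-\lambda$ is a facet vector for $|\cdot|_\tau$ when $\tau$ is large. By Lemma~\ref{lem:dilatation}, $a-\lambda\in\Gamma_n$.
Taking $\lambda=0$ gives $a\in\Gamma_n$, and then $O(t)\subset\Gamma_n$. Now apply Lemma~\ref{lem:overlap} to $\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generate}]
For $g=1$ the facet vectors are the two generators of $\Lambda$. Let $g\geq2$, and assume that the theorem holds in all smaller ranks.

The facet vectors orthogonal to $n$ generate a subgroup of rank less than $g$. So there is a vector $n'$ that is orthogonal to all of them and satisfies
$\ip{n'}{\Lambda}=\Z$. Then $\Gamma_{n'}\subseteq\Gamma_n$. We may therefore replace $n$ by $n'$ and use the notation above.

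Let $A$ be the sum of the components of $\Lambda_0$ that are not orthogonal to $t$, and let $B$ be the sum of the other components.
By property 4 and the induction hypothesis, the facet vectors of $\Lambda_0$ not orthogonal to $t$ generate $A$. Lemma~\ref{lem:layers} gives
$A+\Z a\subseteq\Gamma_n$.

The lattice $B$ is orthogonal to $A$, to $t$ and to $n$. Hence $\Lambda$ is the orthogonal sum of $A+\Z a$ and $B$. As $\Lambda$ is irreducible,
$B=0$, and $\Gamma_n=\Lambda$.
\end{proof}

\section{Theta functions of second order separate the orbits}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:difference}]
By property 4, the function~(\ref{eq:mixed}) is the sum of the corresponding functions for the components. If $s_i\in\Lambda_i$ or $t_i\in\Lambda_i$,
then the $i$-th summand vanishes identically.

Conversely, let~(\ref{eq:mixed}) be constant. Subtracting lattice vectors, we may assume that $s,t\in P$. Suppose that $s_i\neq0$.
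By Theorem~\ref{thm:generate}, the facet vectors of $\Lambda_i$ not orthogonal to $s_i$ span $V_i$. By Lemma~\ref{lem:cross}, all of them are orthogonal
to $t$. Hence $t_i=0$.
\end{proof}

For a form $Q$ and a vector $t$, let $W(Q,t)$ be the sum of the spaces $V_i$ over those components for which $t_i\notin\Lambda_i$.
It is nonzero if $t\notin\Lambda$.

\begin{lem}\label{lem:factor}
Let $Q_1$ and $Q_2$ be polarizations. Suppose that $\varphi_{Q_1+Q_2}(x)=\varphi_{Q_1+Q_2}(x')$ and $t=x-x'\notin\Lambda$. Then $W(Q_1,t)=W(Q_2,t)$,
and this space is a principal factor of both polarizations.
\end{lem}

\begin{proof}
Put $W_j=W(Q_j,t)$, and let $W_j^\perp$ be its complement orthogonal with respect to $Q_j$. Put $h_j(y)=D_j(y+t)-D_j(y)$. A vector $s$ is a period of
$h_j$ iff the function~(\ref{eq:mixed}) for $Q_j$ vanishes. By Theorem~\ref{thm:difference}, the group of periods of $h_j$ is $\Lambda+W_j^\perp$.

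Define functions on $V^*$ by $H_j(\xi)=h_j(x'+Q_j^{-1}\xi)$. Identity~(\ref{eq:add}) says that
$$H_1(\xi)+H_2(m-\xi)=\kappa\qquad\text{for all}\ \xi\in V^*,\ m\in M .$$
Hence $H_1$ and $H_2$ have the same group of periods, and this group contains $M$:
\begin{equation}\label{eq:periods}
M\subseteq Q_1(\Lambda+W_1^\perp)=Q_2(\Lambda+W_2^\perp).
\end{equation}
The largest linear subspace in $Q_j(\Lambda+W_j^\perp)$ is $Q_jW_j^\perp$, which is the annihilator of $W_j$. Therefore $W_1=W_2$.

Further, (\ref{eq:periods}) gives $L_{Q_j}\subseteq\Lambda+W_j^\perp$. Since $W_j$ is spanned by components, the projection of $\Lambda$ to $W_j$ is
contained in $\Lambda$. So the same holds for $L_{Q_j}$, and $W_j$ is a principal factor of $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The first assertion follows from Lemmas~\ref{lem:unimodular} and~\ref{lem:factor}. For the second it suffices to show that a sum $Q=Q_2+Q_3$ of two
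polarizations has no principal factor.

Suppose that $W$ is one, and put $\Lambda'=\Lambda\cap W$. The restrictions to $W$ of the elements of $M$ form the lattice $(Q\Lambda')|_W$.
This lattice contains $(Q_2\Lambda')|_W$. Comparing covolumes, we get $\det Q_2|_W\geq\det Q|_W$ in a basis of $\Lambda'$. This is impossible,
because $Q_3$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ohbuchi}]
The map $\varphi_{2Q}$ is unimodular by Lemma~\ref{lem:unimodular}. Up to a common summand, its coordinates are $D(x+\beta/2)$ with $\beta\in L_Q$.
If $\Lambda_i$ is principal, then $\beta_i\in\Lambda_i$, and so $-x_i+\beta_i/2$ is congruent to $-(x_i+\beta_i/2)$ modulo $\Lambda_i$.
By property 4, $\varphi_{2Q}$ is constant on the orbits of $G$.

Conversely, let $\varphi_{2Q}(x)=\varphi_{2Q}(x')$. Put $s=x+x'$ and $t=x-x'$. Apply Lemma~\ref{lem:add} with $Q_1=Q_2=Q$, $p_1=y+x$ and $p_2=-p_1$.
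Since $D$ is even, we obtain
$$D(y+s+t)+D(y)=D(y+s)+D(y+t)+\kappa\qquad\text{for all}\ y\in V .$$
Consider a component $\Lambda_i$. If $t_i\in\Lambda_i$, then $x_i'\equiv x_i$ modulo $\Lambda_i$. Otherwise Theorem~\ref{thm:difference} gives
$s_i\in\Lambda_i$, that is, $x_i'\equiv-x_i$. In the latter case $V_i\subseteq W(Q,t)$, so $\Lambda_i$ is principal by Lemma~\ref{lem:factor}.
Hence $x$ and $x'$ lie in one orbit of $G$ on $X$.

Finally, $G$ acts trivially on $X$ iff there is no principal component, that is, iff there is no principal factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
Here $L_Q=\Lambda$, so all $k$ components are principal and $G\cong\{\pm1\}^k$. If $k=1$, the assertion is that of Theorem~\ref{thm:ohbuchi}.
If $k\geq2$, a general fiber of $\varphi_{2Q}$ has $2^k>2$ points.
\end{proof}

\section{Faithful tropicalization by the square of a line bundle}\label{sec:lift}

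Let $\Bbbk$ be an algebraically closed field, complete for a nontrivial nonarchimedean absolute value. Let $A$ be a totally degenerate abelian variety
over $\Bbbk$, and let $\mathcal L$ be an ample line bundle on $A$. We use the following facts of uniformization theory, see~\cite{BoL,FRSS,KY2}.

\begin{enumerate}
\item[(a)] $A^{\rm an}=T^{\rm an}/\Omega$, where $T$ is a torus with characters $\chi^m$, $m\in M$. The valuation map identifies
$\Omega\subset T(\Bbbk)$ with a lattice $\Lambda\subset V=\operatorname{Hom}(M,\R)$. We denote by $\omega_u$ the element of $\Omega$ over $u\in\Lambda$,
so that $-\log|\chi^m(\omega_u)|=m(u)$.
\item[(b)] $\mathcal L$ is given by a polarization $Q$ and a function $c:\Lambda\to\Bbbk^*$ with
$c(u+u')=c(u)c(u')\chi^{Qu'}(\omega_u)$. The function $c$ is unique up to factors $u\mapsto\chi^m(\omega_u)$. The sections of $\mathcal L$ are the
analytic functions on $T^{\rm an}$ with $f(z)=c(u)\chi^{Qu}(z)f(\omega_uz)$ for all $u$. The bundle $\mathcal L^2$ is given by $2Q$ and $c^2$.
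\item[(c)] The {\it canonical skeleton} of $A^{\rm an}$ is the copy of $X=V/\Lambda$ formed by the images of the norms
$\bigl|\sum a_m\chi^m\bigr|_x=\max|a_m|e^{-m(x)}$, $x\in V$.
\end{enumerate}

Nonzero sections $f_0,\ldots,f_r$ {\it faithfully tropicalize} $X$, or $X/\{\pm1\}$, if the map $x\mapsto(-\log|f_j|_x)_j$ to tropical projective
space is unimodular and induces an injection on that space. Part 2 of the following statement extends \cite[Theorem 1.3]{KY2} from surfaces to all
dimensions.

\begin{cor}
Let $A$, $\mathcal L$ and $(X,Q)$ be as above.
\begin{enumerate}
\item[\rm 1.] The skeleton $X$ can be faithfully tropicalized by sections of $\mathcal L^2$ if and only if $Q$ has no principal factor.
\item[\rm 2.] Suppose that $Q$ is principal, $\Lambda$ is irreducible and $\mathcal L$ is symmetric. Then $H^0(A,\mathcal L^2)$ has a basis of $2^g$ even
sections that faithfully tropicalizes the skeleton $X/\{\pm1\}$ of the Kummer variety $A/\{\pm1\}$.
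\end{enumerate}
\end{cor}

\begin{proof}
By (b), $-\log|c(u)|=\tfrac12|u|^2-\ip\rho u$ for some $\rho\in V$. Let $\beta$ run over representatives of $L_Q/2\Lambda$, and put
$$f_\beta=\sum_{u\in\Lambda}c(u)^2\,\chi^{Q\beta}(\omega_u)\,\chi^{Q(\beta+2u)} .$$
These series converge, because the valuations of their coefficients grow quadratically. The functional equation for $\mathcal L^2$ expresses the coefficient
of $\chi^{Q(\beta+2u)}$ through that of $\chi^{Q\beta}$, and it shows that the $f_\beta$ form a basis of $H^0(A,\mathcal L^2)$. By (c),
\begin{align*}
-\log|f_\beta|_x&=\min_{u\in\Lambda}\bigl(|u|^2-2\ip\rho u+\ip\beta u+\ip{\beta+2u}x\bigr)\\
&=D(x-\rho+\beta/2)-|x-\rho|^2+\ip\rho\beta-\tfrac14|\beta|^2 .
\end{align*}
Up to a translation of the target, the basis therefore gives the map $x\mapsto\varphi_{2Q}(x-\rho)$.

Different $f_\beta$ have no monomial in common, so $\bigl|\sum a_\beta f_\beta\bigr|_x=\max|a_\beta||f_\beta|_x$. Hence no other choice of sections
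separates more points of the skeleton. Part 1 now follows from Theorem~\ref{thm:ohbuchi}.

In part 2, write $[u,u']=\chi^{Qu'}(\omega_u)$. By (b) this pairing is symmetric and $c(u)c(-u)=[u,u]$. The symmetry of $\mathcal L$ means that
$c(-u)=c(u)\chi^m(\omega_u)$ for some $m\in M$. So $\mathcal L^2$ is also given by $2Q$ and the function $u\mapsto[u,u]$. With this function in place of $c^2$
we have $\rho=0$ and
$$f_\beta=\sum_{u\in\Lambda}[u,u+\beta]\,\chi^{Q(\beta+2u)},\qquad\beta\in\Lambda/2\Lambda .$$
The substitution $u\mapsto-u-\beta$ shows that $f_\beta$ is even. It remains to apply Theorem~\ref{thm:kummer}.
\end{proof}

\end{document}
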